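\documentclass[aps,amsmath,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unbounded Doppler enhancement of fast light in a chiral atomic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest advance--bandwidth product of a four-level \textit{double-Lambda} chiral medium at amplitude transmission $e^{-b}$ and fixed distortion. For cold atoms we prove that it grows as $b^{3/4}$ and no faster, whatever the control fields, damping rates and polarizers. For every sufficiently small magnetic dipole moment we construct a hot medium, with a Maxwellian velocity distribution, in which it grows as $b^{5/6}$. Doppler broadening therefore outperforms the best cold medium by an unbounded factor. If the velocity distribution may also be shaped, the limit for one circular polarization is asymptotically $\pi b/\ln b$, and no achiral medium can exceed it. Using both polarizations of the chiral medium removes the logarithm. The medium then approximates any passive causal filter at a fixed extra loss.
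\end{abstract}
\maketitle

Control fields that couple the levels of an atom make its excitation paths interfere. This fixes the absorption and dispersion seen by a weak probe, as in electromagnetically induced transparency (EIT) \cite{fim}. Normal dispersion delays a pulse. Anomalous dispersion advances it relative to a pulse that travels in vacuum.

When the fields connect an electric and a magnetic dipole transition, the medium becomes chiral \cite{kastel}. Bacha, Ghafoor and Nazmidinov \cite{bacha} studied a double-Lambda medium of this kind and reported that Doppler broadening can help fast light. At one set of parameters their group index is about $-596$ for cold atoms and $-752$ for hot atoms, an enhancement of $26\%$. Related enhancements have been reported for N-type atoms \cite{ntype}. Such comparisons leave open whether a cold medium with other settings would do as well. They also leave open whether the benefit survives when loss and distortion are held fixed.

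Loss and distortion are what limit fast light. Macke and S\'egard showed that an absorption doublet cancels the second-order distortion of a single line \cite{ms03}. Kandic and Bridges found powers of the logarithmic gain, among them $1/2$ and $3/4$, for the advance--bandwidth product of particular circuit families \cite{kandic}. Macke, S\'egard and Wielonsky computed the optimal causal filter for a band-limited pulse \cite{msw}. They observed that it is not minimum phase, so that a bulk medium alone cannot equal it. Polarizers can lift the minimum-phase restriction \cite{solli,ms16}, and optical pumping can shape the velocity distribution of a vapor \cite{main}.

In this paper we compare cold and hot chiral media at equal loss $e^{-b}$ and equal distortion. We first bound the advance--bandwidth product of every cold medium by a multiple of $b^{3/4}$. We then construct a Maxwellian medium that reaches $b^{5/6}$, so that the enhancement of Ref.~\cite{bacha} becomes a factor that diverges at least as $b^{1/12}$. Finally we allow velocity selection. We find the limit $\pi b/\ln b$ for one polarization, and we show that chirality closes the gap to the optimal causal filter, up to a fixed loss.

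We use the level scheme of Ref.~\cite{bacha}. The atoms start in $|1\rangle$. The electric field of the probe drives $|1\rangle\to|4\rangle$, and its magnetic field drives $|1\rangle\to|3\rangle$ with relative strength $\mu$, where $0<\mu<1$. Control fields $\Omega_1$ and $\Omega_2$, which copropagate with the probe, couple $|2\rangle$ to $|3\rangle$ and $|4\rangle$. A microwave field $\Omega_3$ couples $|3\rangle$ to $|4\rangle$. To first order in the probe, the coherences $\rho=(\rho_{41},\rho_{31},\rho_{21})^{\mathsf T}$ of an atom with Doppler shift $x=kv$ obey
\begin{equation}
\dot\rho=-[\Gamma+i(D+xJ)]\rho+\tfrac i2\Omega_p u_\pm .
\end{equation}
Here $u_\pm=(1,\pm i\mu,0)^{\mathsf T}$ for the two circular polarizations, and $J=\mathrm{diag}(1,1,0)$. The Hermitian matrix $D$ contains the detunings and the complex Rabi frequencies. The matrix $\Gamma=\mathrm{diag}(\Gamma_4,\Gamma_3,\Gamma_2)$ contains the damping rates. We treat these as three independent positive parameters, whereas Ref.~\cite{bacha} sets $\Gamma_3=\Gamma_4$.

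For a probe envelope $e^{-i\omega t}$ put $R=[\Gamma+i(D+xJ-\omega)]^{-1}$. The susceptibilities $\chi_e,\chi_m$ and the chirality coefficients $\xi_{EH},\xi_{HE}$ are a common multiple of the velocity averages of $R_{44}$, $\mu^2R_{33}$, $\mu R_{43}$ and $\mu R_{34}$. In a dilute medium the chiral refractive indices \cite{kastel,bacha} reduce to
\begin{equation}
n_\pm=1+\tfrac12(\chi_e+\chi_m)\pm\tfrac i2(\xi_{EH}-\xi_{HE}).
\end{equation}
Relative to vacuum, the two polarizations are therefore multiplied by $e^{-\alpha_\pm}$, where
\begin{equation}
\alpha_\pm(\omega)=K\int f(x)\,u_\pm^\dagger R\,u_\pm\,dx. \label{alpha}
\end{equation}
The constant $K>0$ is proportional to density times length, and $f$ is the distribution of Doppler shifts. For $\mathrm{Im}\,\omega\ge0$ the Hermitian part of $R^{-1}$ is positive. Hence $\alpha_\pm$ is analytic there and $\mathrm{Re}\,\alpha_\pm\ge0$. Between two polarizers of arbitrary ellipticity the transfer function is
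\begin{equation}
H(\omega)=c_+e^{-\alpha_+}+c_-e^{-\alpha_-},\qquad |c_+|+|c_-|\le1 .
\end{equation}

We fix a distortion $0<\varepsilon<1$. The medium advances the band $|\omega|\le B$ by $T>0$ at loss $b$ if, for some constant phase $\theta$,
\begin{equation}
\left|e^{\,b+i\theta+i\omega T}H(\omega)-1\right|\le\varepsilon\qquad(|\omega|\le B). \label{def}
\end{equation}
By Parseval's theorem, this says that every pulse in the band emerges advanced by $T$ and attenuated by $e^{-b}$, with relative rms error at most $\varepsilon$.

Let $\Pi(b)$ be the supremum of $BT$ over all $D$, $\Gamma$, $K$ and $c_\pm$, at fixed $\mu$ and $\varepsilon$. We write $\Pi_{\rm cold}$ when $f=\delta(x)$, and $\Pi_{\rm hot}$ when $f\propto e^{-x^2/V_D^2}$ with any Doppler width $V_D>0$. In a velocity-selected medium $f$ may be any smooth distribution of compact support. Such a distribution can be cut out of a sufficiently dense Maxwellian one. For these media we write $\Pi_1$ when $c_-=0$, and $\Pi_2$ when both polarizations are used.

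We begin with the cold medium. In this part $B=1$, and $C$ denotes constants that depend only on $\varepsilon$. The two polarizations can interfere, so the first step is to show that one of them has nearly linear dispersion by itself. Put
\begin{equation}
F_\pm=c_\pm e^{\,b+i\theta+i\omega T-\alpha_\pm},\qquad p_\pm=iT-\alpha_\pm' .
\end{equation}
Then $F_\pm'=p_\pm F_\pm$, and $F=F_++F_-$ satisfies $|F-1|\le\varepsilon$ on $[-1,1]$.

Both $\alpha_\pm$ are quadratic polynomials divided by the cubic $S=\det R^{-1}$, whose zeros lie in the lower half-plane. Each of $p_+$, $p_-$ and $p_+-p_-$ therefore has at most six zeros and six poles, unless it vanishes identically. This is possible only for $p_+-p_-$, which we then omit. Since the number of these points is bounded, there is an interval $I\subset[-1,1]$ of fixed length that stays a fixed distance from all of them.

For each of the three functions, $p'/p$ is a sum of at most twelve terms $\pm1/(\omega-\omega_j)$. So $p'/p$ and its first two derivatives are bounded on $I$. In particular,
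\begin{equation}
|p'|+|p''|\le C|p|,\qquad \max_I|p|\le C\min_I|p| . \label{slow}
\end{equation}

Let $q=p_-+(p_--p_+)'/(p_--p_+)$, or $q=p_-$ if $p_+\equiv p_-$. Because $(\partial-p_+)F=(p_--p_+)F_-$, we have
\begin{equation}
(\partial-q)(\partial-p_+)F=0 . \label{ode}
\end{equation}
Suppose that $|p_\pm|\ge m$ on $I$ for both signs, with $m$ large. Then $|q|\ge m/2$ and $|q'|+|q''|\le C|q|$. Take a smooth bump $\phi\ge0$ of fixed shape and unit integral, supported in $I$, and set $\psi=\phi/(p_+q)$. Multiplying Eq.~(\ref{ode}) by $\psi$ and integrating by parts gives
\begin{equation}
\int F\,[\phi+p_+\psi'+(q\psi)'+\psi'']\,d\omega=0 .
\end{equation}
The last three terms in the bracket are at most $C/m$, while $|\int F\phi|\ge1-\varepsilon$. Thus $m\le C$. By Eq.~(\ref{slow}), one of $p_\pm$ is then bounded by $C$ throughout $I$.

Label that polarization $1$ and the other $2$. If $|F_1|<(1-\varepsilon)/2$ everywhere on $I$, then $|F_2-1|\le(1+\varepsilon)/2$ there, and
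\begin{equation}
\frac{1-\varepsilon}2\le\Big|\int F_2\phi\Big|=\Big|\int F_2\Big(\frac{\phi}{p_2}\Big)'\Big|\le\frac{C}{\min_I|p_2|} .
\end{equation}
In either case one polarization has $|p_j|\le C$ on $I$ and $|F_j(\omega_0)|\ge(1-\varepsilon)/2$ at some $\omega_0\in I$. Its exponent $\alpha$ satisfies
\begin{equation}
\mathrm{Re}\,\alpha(\omega_0)\le b',\qquad |\alpha-\ell|\le C\ \text{ on }I, \label{lin}
\end{equation}
where $b'=b+\ln[2/(1-\varepsilon)]$ and $\ell(\omega)=\alpha(\omega_0)+iT(\omega-\omega_0)$.

The second step uses passivity. Set $Y=\max(1,2b'/T)$ and $z=\omega_0+iY$. Then $\mathrm{Re}\,\ell(z)\le b'-TY\le-TY/2$, whereas $\mathrm{Re}\,\alpha(z)\ge0$. So $|\alpha(z)-\ell(z)|\ge TY/2$.

Write $\alpha-\ell=P/S$, with $\deg P\le4$. Lagrange interpolation at five equally spaced points of $I$, together with Eq.~(\ref{lin}), gives
\begin{equation}
|P(z)|\le CY^4\max_I|P|\le CY^4\max_I|S| .
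\end{equation}
Each zero $\omega_j$ of $S$ has $|z-\omega_j|\ge Y$, and each $\omega\in I$ has $|\omega-z|\le3Y$. Hence $|\omega-\omega_j|\le4|z-\omega_j|$, and $\max_I|S|\le64|S(z)|$. It follows that $T\le CY^3$. Thus either $T\le C$ or $T^4\le Cb'^3$, and
\begin{equation}
\Pi_{\rm cold}(b)\le C\,b^{3/4}\qquad(b\ge1). \label{cold}
\end{equation}
This bound holds for every $\mu$.

Next we construct the hot medium. We use only the $+$ polarization, and rephase $|3\rangle$ so that $u_+=(1,\mu,0)^{\mathsf T}$. The aim is to make the terms of orders $2$ to $5$ in $\alpha_+(\omega)$ vanish exactly. In units with $\Gamma_4=1$ we choose
\begin{equation}
\Gamma+iD=\begin{pmatrix}1&\mu a_3&\mu a_2\\-\mu a_3&\lambda(3-g)&\lambda w\\-\mu a_2&-\lambda w&\lambda g\end{pmatrix}, \label{design}
\end{equation}
with real $a_2,a_3$, with $0<g<1$, and with $w^2=(1-g)(2-g)$, $w>0$. All three fields are resonant, and the phase around the loop is $\pm\pi/2$. We introduce a small parameter $\sigma$ and a constant $\kappa>0$ through
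\begin{equation}
\lambda=\sigma^3,\qquad \mu^2=\kappa\sigma^7,\qquad V_D=\sqrt2\,\lambda\sigma . \label{scale}
\end{equation}
Then $x=\lambda\sigma\zeta$, where $\zeta$ is a standard normal variable, and $\langle\cdot\rangle$ denotes its average. We write $-i\omega=\lambda s$.

Eliminating $\rho_{41}$ gives, without approximation,
\begin{equation}
\alpha_+/K=\langle d\rangle+\kappa\sigma^4\langle G\rangle,\qquad d=\frac1{1+\lambda(s+i\sigma\zeta)},
\end{equation}
where
\begin{align}
G&=(\mathbf e-d\,\mathbf a)^{\mathsf T}M^{-1}(\mathbf e+d\,\mathbf a),\\
M&=\begin{pmatrix}s+3-g+i\sigma\zeta&w\\-w&s+g\end{pmatrix}+\kappa\sigma^4d\,\mathbf a\mathbf a^{\mathsf T},
\end{align}
with $\mathbf e=(1,0)^{\mathsf T}$ and $\mathbf a=(a_3,a_2)^{\mathsf T}$.

Take $g$ near $g_0=62/63$, $|s|\le1/2$, and $\sigma$ small and of either sign. Then $|d|\le2$ and $\mathrm{Re}\,d>0$, so the Hermitian part of $M$ exceeds $1/3$ for every real $\zeta$. Every derivative of $d$ and $G$ with respect to the parameters is therefore bounded by a polynomial in $\zeta$. The averages are thus analytic in $s$ and smooth in all parameters, including at $\sigma=0$. Their Taylor coefficients in $s$ are real, by the symmetry $\zeta\to-\zeta$.

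Since $d=1+O(\sigma^3)$, inverting the $2\times2$ matrix yields
\begin{equation}
G=\frac{U(s)-i\sigma\zeta a_2^2}{Q(s)+i\sigma\zeta(s+g)}+O(\sigma^3), \label{G}
\end{equation}
where $Q=(s+1)(s+2)$ and
\begin{equation}
U=(1-a_3^2-a_2^2)(s+g)-a_2[2w+(3-2g)a_2]. \label{U}
\end{equation}

The polynomial $U$ vanishes identically when $a_2=-2w/(3-2g)$ and $a_3=(1-a_2^2)^{1/2}$. At $g=g_0$ these values are $w=8/63$, $a_2=-16/65$ and $a_3=63/65$. The Jacobian of the two coefficients of $U$ with respect to $(a_3,a_2)$ has modulus $4a_3w\ne0$ there. For any bounded real $\eta_0,\eta_1$ and small $\sigma$, we can therefore choose $\mathbf a$, smoothly in $(g,\eta_0,\eta_1,\sigma)$, so that
\begin{equation}
U=\sigma^2(\eta_1s+\eta_0).
\end{equation}
The term of first order in $\sigma$ in Eq.~(\ref{G}) is odd in $\zeta$ and averages to zero. What remains is
\begin{equation}
\langle G\rangle=\sigma^2\left[\frac{\eta_1s+\eta_0}{Q}-\frac{a_2^2(s+g)}{Q^2}\right]+O(\sigma^3). \label{Gav}
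\end{equation}

Now define $\Psi$ by
\begin{equation}
\alpha_+/K=1-\lambda s+\lambda^2\Psi(s). \label{Psi}
\end{equation}
Then $\Psi=\langle(s+i\sigma\zeta)^2d\rangle+\kappa\langle G\rangle/\sigma^2$. By Eq.~(\ref{Gav}) this extends smoothly to $\sigma=0$, where
\begin{equation}
\Psi=s^2+\frac{N}{Q^2},\qquad N=\kappa\left[(\eta_1s+\eta_0)Q-a_2^2(s+g)\right].
\end{equation}
The four coefficients of the cubic $N$ can serve as local coordinates in place of $(\kappa,g,\eta_0,\eta_1)$. Indeed, the remainder of $N$ on division by $Q$ determines $g$ and then $\kappa$, and the quotient determines $\eta_0$ and $\eta_1$.

We use the identity
\begin{equation}
s^2-\frac{(72s+15)Q+63s+62}{Q^2}=6s-23+\frac{s^6}{Q^2}, \label{key}
\end{equation}
which is checked with $Q^2=s^4+6s^3+13s^2+12s+4$. Its left side is $\Psi$ at $\sigma=0$ for
\begin{equation}
g=\tfrac{62}{63},\quad \kappa=63\left(\tfrac{65}{16}\right)^2,\quad \kappa\eta_1=-72,\quad\kappa\eta_0=-15 . \label{point}
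\end{equation}
At this point the Taylor coefficients of $\Psi$ of orders $2$ to $5$ vanish.

This solution is nondegenerate. Suppose a polynomial $N_1$ of degree at most three satisfies $N_1/Q^2=k_0+k_1s+O(s^6)$. Then $N_1-(k_0+k_1s)Q^2$ has degree at most five and a zero of order six, so it vanishes. Comparing degrees gives $k_0=k_1=0$ and $N_1=0$. The linear map from $N$ to the four Taylor coefficients is therefore invertible.

By the implicit function theorem, for every small $\sigma>0$ there are parameters near Eq.~(\ref{point}), continuous in $\sigma$, for which these four coefficients vanish exactly. The ratio $\mu=[\kappa(\sigma)\sigma^7]^{1/2}$ then takes every value in some interval $(0,\mu_0)$. For each such $\mu$, Eq.~(\ref{Psi}) becomes
\begin{equation}
\alpha_+(\omega)=K\left[\alpha_0+i\alpha_1\omega+O(\omega^6)\right]. \label{flat}
\end{equation}
The constants $\alpha_0$ and $\alpha_1$ are real and tend to $1$ as $\sigma\to0$, so both are positive if $\mu_0$ is small enough.

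We now keep the atoms, fields and temperature fixed, and take $c_+=1$, $K=b/\alpha_0$ and $T=b\alpha_1/\alpha_0$. On the band, $|\alpha_+-b-i\omega T|$ is at most a constant times $bB^6$. Equation~(\ref{def}) holds once this is below $\ln(1+\varepsilon)$, which allows $B$ proportional to $b^{-1/6}$. Hence
\begin{equation}
\Pi_{\rm hot}(b)\ge C'\,b^{5/6}\qquad(0<\mu<\mu_0) \label{hot}
\end{equation}
for large $b$, with $C'>0$ depending on $\mu$ and $\varepsilon$.

The same calculation shows that the exponent in Eq.~(\ref{cold}) is exact. For atoms at rest we set $\zeta=0$, and the second term of Eq.~(\ref{Gav}) is absent. Keep $g$ and $\kappa$ fixed, and replace Eq.~(\ref{key}) by
\begin{equation}
s^2-\frac{15s+14}{Q}=3s-7+\frac{s^4}{Q}.
\end{equation}
By the same degree count, $\eta_0$ and $\eta_1$ can be adjusted to cancel orders $2$ and $3$. The remainder in Eq.~(\ref{flat}) is then $O(\omega^4)$. So $\Pi_{\rm cold}(b)\ge C'b^{3/4}$ for large $b$ and all small $\mu$.

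We turn to the limit for one polarization. Let $H=c\,e^{-\alpha}$ with $|c|\le1$, where $\alpha$ is given by Eq.~(\ref{alpha}) with any $f$. This also covers every achiral medium between polarizers, since then $\alpha_+=\alpha_-$. The argument is of the kind used for the Bode--Fano matching limit \cite{fano}.

Put $\varepsilon_1=\ln(1+\varepsilon)$ and $\varepsilon_2=-\ln(1-\varepsilon)$, and let $b>\varepsilon_2$. Define $\beta=\alpha-\ln c-i\theta-i\omega T$. In the upper half-plane $\mathrm{Re}\,\beta\ge T\,\mathrm{Im}\,\omega$. For a suitable value of $\ln c$, Eq.~(\ref{def}) and continuity give $|\beta-b|\le\varepsilon_2$ on the band. The function $Z=(\beta-b)/(\beta+b)$ is therefore bounded by $1$ in the half-plane, and by $\delta=\varepsilon_2/(2b-\varepsilon_2)$ on the band.

For a function with these two bounds, the two-constants theorem \cite{ransford} states that $|Z(iy)|\le\delta^{(2/\pi)\arctan(B/y)}$. Consequently
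\begin{equation}
1-\delta^{\frac2\pi\arctan\frac By}\le|1-Z(iy)|=\frac{2b}{|\beta(iy)+b|}\le\frac{2b}{Ty}.
\end{equation}
Multiplying by $y$ and letting $y\to\infty$, we obtain
\begin{equation}
BT\le\frac{\pi b}{\ln(2b/\varepsilon_2-1)} . \label{one}
\end{equation}

To reach this bound we need to know which exponents velocity selection can produce. We use the Herglotz representation \cite{teschl}. A function $A$ is analytic with $\mathrm{Re}\,A\ge0$ in the upper half-plane if and only if
\begin{equation}
A(z)=i\theta_0-im_0z-i\int\Big[\frac1{x-z}-\frac{x}{1+x^2}\Big]dm(x). \label{herg}
\end{equation}
Here $\theta_0$ is real, $m_0=\lim_{y\to\infty}\mathrm{Re}\,A(iy)/y\ge0$, and $m$ is a positive measure with $\int dm/(1+x^2)<\infty$.

Set $\Omega_1=\Omega_2=0$ and $\Gamma_3=\Gamma_4=\gamma$. Tune the microwave field and the detunings so that $(1,i,0)^{\mathsf T}$ and $(1,-i,0)^{\mathsf T}$ are eigenvectors of $D$, with eigenvalues $0$ and $\Delta$. With $z=\omega+i\gamma$, Eq.~(\ref{alpha}) reads
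\begin{equation}
\alpha_\pm=\frac{K}{2i}\int f(x)\left[\frac{(1\pm\mu)^2}{x-z}+\frac{(1\mp\mu)^2}{x+\Delta-z}\right]dx .
\end{equation}
For given $K$ and $f$, the second term tends to zero as $\Delta\to\infty$.

The first term can approximate Eq.~(\ref{herg}) up to an imaginary constant. To see this, truncate $m$ to a large interval. Replace the term $-im_0z$ by a mass $m_0X^2$ at a distant point $X$, which contributes $-im_0X-im_0z+O(1/X)$. Then smooth the resulting measure. Each step converges uniformly on compact subsets of the upper half-plane. Thus, for any such $A$ and any $\gamma>0$, there are velocity-selected media and real numbers $\theta_n$ with
\begin{equation}
\alpha_+-i\theta_n\to A(\omega+i\gamma),\quad \alpha_--ir\theta_n\to rA(\omega+i\gamma), \label{synth}
\end{equation}
uniformly on any given bounded interval of $\omega$. Here $r=(1-\mu)^2/(1+\mu)^2<1$. The constants $\theta_n$ are absorbed into the phases of $c_\pm$.

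For $\nu>0$ we choose
\begin{equation}
A=b\left[\frac{1+W}{1-W}+\frac{iz}{\nu}\right],\qquad W=\left(\frac{z-1}{z+1}\right)^{i\nu},
\end{equation}
with the argument of $(z-1)/(z+1)$ between $0$ and $\pi$. Since $|W|<1$, the function $(1+W)/(1-W)$ has positive real part. At $z=iy$ it equals $\coth[\nu\arctan(1/y)]$, so its coefficient $m_0$ is $1/\nu$. Adding $iz/\nu$ removes exactly that term of Eq.~(\ref{herg}), and hence $\mathrm{Re}\,A\ge0$.

The function $A$ is continuous up to the interval $(-1,1)$, where $|W|=e^{-\pi\nu}$. There
\begin{equation}
\left|A-b-\frac{i\omega b}{\nu}\right|\le\frac{2b}{e^{\pi\nu}-1}.
\end{equation}
The right side is below $\varepsilon_1$ whenever $\pi\nu>\ln(1+2b/\varepsilon_1)$. By Eq.~(\ref{synth}) with small $\gamma$, Eq.~(\ref{def}) can then be met with $T=b/\nu$ and any $B<1$. Together with Eq.~(\ref{one}), this proves
\begin{equation}
\frac{\pi b}{\ln(1+2b/\varepsilon_1)}\le\Pi_1(b)\le\frac{\pi b}{\ln(2b/\varepsilon_2-1)} . \label{sharp}
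\end{equation}

It remains to use both polarizations. Choose $|c_+|=1/2$ and $|c_-|=e^{r-1}/2$, with phases such that Eq.~(\ref{synth}) gives $H\to\Phi(A(\omega+i\gamma))$, where
\begin{equation}
\Phi(A)=\tfrac12\left(e^{-A}-e^{\,r-1}e^{-rA}\right).
\end{equation}
We have $\Phi(1)=0$ and $\Phi'(1)=-(1-r)/(2e)$. This derivative is nonzero precisely because the medium is chiral. So there is a constant $b_0$, depending only on $\mu$, such that an analytic inverse $\Phi^{-1}$ maps the closed disk of radius $e^{-b_0}$ about the origin into the disk $|A-1|<1$.

Let $h$ be any passive causal filter, by which we mean a function analytic in the upper half-plane, continuous up to the real axis, and bounded by $1$. Then $A=\Phi^{-1}(e^{-b_0}h)$ has positive real part, so Eq.~(\ref{synth}) applies to it. Taking $\gamma$ small, we obtain velocity-selected media with
\begin{equation}
H(\omega)\to e^{-b_0}h(\omega) \label{univ}
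\end{equation}
uniformly on any given band. Whatever advance such a filter achieves at loss $b$, the chiral medium achieves at loss $b+b_0$, with arbitrarily little extra distortion. The choice $h=e^{i\omega T}$ likewise gives any delay at the fixed loss $b_0$.

Newton's classical extrapolation formula shows that this exceeds Eq.~(\ref{one}). Put $B=1$ and $y=1-e^{i\omega/4}$. Then $|y|\le1/4$ on the band and $|y|\le2$ in the upper half-plane. On the band,
\begin{equation}
e^{-i\omega n/4}=\sum_{k\ge0}\binom{n+k-1}{k}y^k ,
\end{equation}
and the coefficients are at most $2^{n+k-1}$. The sum of the terms with $k<2n$ differs from the left side by at most $2^{-n}$ on the band. It is bounded by $2^{5n}$ in the half-plane.

Let $h$ be this partial sum multiplied by $e^{-(b-b_0)}$, with $n=\lfloor(b-b_0)/(5\ln2)\rfloor$. Then $|h|\le1$, and the advance is $T=n/4$. Since $20\ln2<14$, Eq.~(\ref{univ}) gives
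\begin{equation}
\Pi_2(b)\ge b/14 \label{two}
\end{equation}
for large $b$.

Equations~(\ref{cold}), (\ref{hot}), (\ref{sharp}) and (\ref{univ}) are the main results. The first two imply that, for every sufficiently small $\mu$ and large $b$,
\begin{equation}
\frac{\Pi_{\rm hot}(b)}{\Pi_{\rm cold}(b)}\ge C''\,b^{1/12},\qquad C''>0 . \label{ratio}
\end{equation}
The hot medium that achieves this is a single fixed one, in which only the length and the pulse bandwidth change with $b$. The cold medium may be optimized afresh for each $b$, polarizers included.

The mechanism can be read from Eqs.~(\ref{U}) and (\ref{Gav}). A broad electric dipole line supplies the advance, and two narrow resonances correct its distortion. For an atom at rest, the electric and magnetic paths cancel these resonances almost completely. The cancellation is chiral, since the term $2wa_2$ in $U$ changes sign for the other polarization. Thermal motion spoils the cancellation and leaves a term with double poles. The two narrow levels then act as a filter with four poles, and they remove four orders of distortion where cold atoms remove two.

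Equations~(\ref{sharp}) and (\ref{two}) isolate the role of chirality. With velocity selection alone the product is $(1+o(1))\pi b/\ln b$. Chirality raises it by a further factor of at least order $\ln b$. For the distortion measure of Eq.~(\ref{def}), the gap between a bulk medium and the optimal filter noted in Ref.~\cite{msw} is therefore unbounded. Equation~(\ref{univ}) closes it at a cost that does not grow with $b$.

These are limits of principle within the dilute linear model, and they concern band-limited pulses. The ratio in Eq.~(\ref{ratio}) grows slowly, so we make no claim about its size at the losses of present experiments. We have not computed $\mu_0$. The hot medium needs the tuned damping rates of Eq.~(\ref{design}), and its Doppler width is smaller than its linewidths. The velocity-selected media need a linewidth well below $B$ and a large microwave splitting, and Eq.~(\ref{two}) needs a precision of order $\varepsilon e^{-b}$ in $H$. Whether $5/6$ is the best exponent for a Maxwellian medium remains open.

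In conclusion, at loss $e^{-b}$ and fixed distortion, the advance--bandwidth product of a cold double-Lambda chiral medium grows as $b^{3/4}$ at best. For a small magnetic dipole moment, a Maxwellian hot medium reaches $b^{5/6}$, so the Doppler enhancement of fast light is unbounded. Velocity selection gives $\pi b/\ln b$ for one polarization. Velocity selection and chirality together give at least linear growth, and match every passive causal filter up to a fixed loss.

\begin{thebibliography}{99}
\bibitem{fim} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
\bibitem{kastel} J. K\"astel, M. Fleischhauer, S. F. Yelin, and R. L. Walsworth, Phys. Rev. Lett. \textbf{99}, 073602 (2007); arXiv:0901.0664.
\bibitem{bacha} B. A. Bacha, F. Ghafoor, and R. G. Nazmidinov, \textit{Slow and fast light dynamics in a chiral cold and hot atomic medium}, arXiv:1401.4687.
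\bibitem{ntype} \textit{Phase-controlled transparent superluminal light propagation in a Doppler-broadened four-level N-type system}, arXiv:1211.0397; \textit{Superluminal light propagation in a bi-chromatically Raman-driven and Doppler-broadened N-type 4-level atomic system}, arXiv:1311.6921.
\bibitem{ms03} B. Macke and B. S\'egard, Eur. Phys. J. D \textbf{23}, 125 (2003).
\bibitem{kandic} M. Kandic and G. E. Bridges, IEEE Trans. Circuits Syst. I \textbf{58}, 1727 (2011); Prog. Electromagn. Res. B \textbf{94}, 1 (2021).
\bibitem{msw} B. Macke, B. S\'egard, and F. Wielonsky, Phys. Rev. E \textbf{72}, 035601(R) (2005).
\bibitem{solli} D. R. Solli \textit{et al.}, Phys. Rev. Lett. \textbf{91}, 143906 (2003); N. Brunner \textit{et al.}, Phys. Rev. Lett. \textbf{93}, 203902 (2004).
\bibitem{ms16} B. Macke and B. S\'egard, Phys. Rev. A \textbf{94}, 043801 (2016).
\bibitem{main} D. Main \textit{et al.}, arXiv:2011.03765; arXiv:2011.03766.
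\bibitem{fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950).
\bibitem{ransford} T. Ransford, \textit{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Ch. 4.
\bibitem{teschl} G. Teschl, \textit{Mathematical Methods in Quantum Mechanics}, 2nd ed. (American Mathematical Society, 2014), Sec. 3.4.
\end{thebibliography}

\end{document}
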